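\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Crossed products of irrational rotation algebras]{A short proof of the classification of crossed products of irrational rotation algebras by infinite cyclic subgroups of $SL_2(\Z)$}
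\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B\"onicke, Chakraborty, He and Liao classified the crossed products $\cA_\theta\rtimes_A\Z$, for $\theta$ irrational and $A\in SL_2(\Z)$ of infinite order, up to isomorphism and up to Morita equivalence. We give a short proof of both results. Dilations of the lattice $\Z^2$ embed $\cA_\theta\otimes\cA_{-\theta}$ equivariantly into the central sequence algebra of $\cA_\theta$, and this reduces $\cZ$-stability of the crossed product to the classical Rokhlin lemma on the $2$-torus. The two results then follow from a single statement about corners. No noncommutative Rokhlin theorem, explicit projection or equivariant bimodule is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational number $\theta$. The rotation algebra $\cA_\theta$ is generated by a universal pair of unitaries with $U_2U_1=e^{2\pi i\theta}U_1U_2$. Following Watatani \cite{Wat} and Brenken \cite{Bre}, a matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ acts on it by
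$$
\alpha_A(U_1)=e^{\pi i ac\theta}U_1^aU_2^c,\qquad \alpha_A(U_2)=e^{\pi i bd\theta}U_1^bU_2^d .
$$
The crossed product by this automorphism is denoted by $\cA_\theta\rtimes_A\Z$.

Pimsner--Voiculescu \cite{PV80} and Rieffel \cite{Rie} classified the algebras $\cA_\theta$ themselves. The isomorphism class remembers $\pm\theta$ modulo $\Z$, and the Morita equivalence class remembers the orbit of $\theta$ under the fractional linear action of $GL_2(\Z)$. The counterparts for the crossed products are the two main theorems of B\"onicke, Chakraborty, He and Liao \cite{BCHL}, which we reprove here. In the statements below, $\theta$ and $\theta'$ are irrational and $A,B\in SL_2(\Z)$ have infinite order.

\begin{thm}\label{thm:iso}
There is a $*$-isomorphism $\cA_\theta\rtimes_A\Z\cong\cA_{\theta'}\rtimes_B\Z$ if and only if
\begin{enumerate}
\item $\theta\equiv\pm\theta'\pmod\Z$, and
\item $P(I-A^{-1})Q=I-B^{-1}$ for some $P,Q\in GL_2(\Z)$.
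\end{enumerate}
\end{thm}

\begin{thm}\label{thm:morita}
The algebras $\cA_\theta\rtimes_A\Z$ and $\cA_{\theta'}\rtimes_B\Z$ are Morita equivalent if and only if
\begin{enumerate}
\item $\theta'$ lies in the $GL_2(\Z)$-orbit of $\theta$, and
\item $P(I-A^{-1})Q=I-B^{-1}$ for some $P,Q\in GL_2(\Z)$.
\end{enumerate}
\end{thm}

The proof in \cite{BCHL} has three parts. The crossed product is first shown to be classifiable, by way of outerness in the weak closure, the tracial Rokhlin property and tracial rank zero. This combines results of Elliott--Evans, Echterhoff--L\"uck--Phillips--Walters, Osaka--Phillips, Kishimoto and Lin (see \cite[Section 2]{BCHL}). Next, the trace on $K_0$ is computed from a normal form for $A$ and an explicit projection. Finally, the Morita equivalences are built by letting metaplectic operators act on Rieffel's Heisenberg bimodule.

Classifiability can now also be quoted from general theorems: those of Matui and Sato on strongly outer actions \cite{MS}, of Eckhardt and Wu on the nuclear dimension of twisted group algebras \cite{EW}, or the recent work on automatic equivariant $\cZ$-stability \cite{Gar,OAI}. Each of these has a substantial proof, and we use none of them.

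Our starting point is that the dilation $\ell\mapsto q\ell$ of $\Z^2$ commutes with $A$. For suitable sequences of integers $q$, dilating the monomials of $\cA_\theta$ produces an equivariant copy of
$$
\cB=\cA_\theta\otimes\cA_{-\theta}
$$
in the central sequence algebra of $\cA_\theta$. To prove $\cZ$-stability of the crossed product it is then enough to find almost invariant generators of dimension drop algebras in $\cB$, \emph{with no centrality requirement}. Now $\cB$ contains $C(\T^2)$ with an ordinary toral automorphism, so the towers come from the measure-theoretic Rokhlin lemma. Since $\cB$ is also simple, the remainder of a tower is absorbed by comparing two projections. These two steps replace the noncommutative Rokhlin theorems and property (SI). Almost central monomials appear in \cite{BKR,Phi}, and the sums over a tower in Lemma \ref{lem:drop} follow Sato \cite[Section 4]{Sato} and Matui--Sato \cite{MS}. We are not aware of an earlier use of the equivariant copy of $\cB$.

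Both theorems are then special cases of the following one. Here $\Gamma_\theta=\Z+\theta\Z$ and $G_A=\Z^2/(I-A^{-1})\Z^2$.

\begin{thm}\label{thm:corner}
Let $p$ be a nonzero projection in $M_n(\cA_\theta\rtimes_A\Z)$, and let $t$ be its unnormalized trace. Then
$$
pM_n(\cA_\theta\rtimes_A\Z)p\;\cong\;\cA_{\theta'}\rtimes_B\Z
$$
if and only if $\Gamma_\theta=t\,\Gamma_{\theta'}$ and $G_A\cong G_B$.
\end{thm}

The idea of deducing Morita equivalence from classification is not new. It is used for noncommutative tori in \cite{EL}, and for finite subgroups of $SL_2(\Z)$ in the argument of Enders recorded in \cite[Section 5]{BCHL}. For the range of the trace we keep the map from $C(\T^2)$ used in \cite{BCHL,BCHL2}, but observe that no projection has to be written down. A computation by determinants is in \cite{FW}.

As in \cite{BCHL}, the isomorphisms ultimately come from a classification theorem. We use its current form for $\cZ$-stable algebras, which is deeper than the theorem of Lin \cite{Lin} used there. It is applied once, at the end of Section 4.

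Section 2 lists the facts that we quote. Section 3 proves that the crossed products are simple, monotracial and $\cZ$-stable. Section 4 computes their $K$-theory and proves Theorems \ref{thm:corner} and \ref{thm:iso}, and Section 5 deduces Theorem \ref{thm:morita}.

\section{Preliminaries}

When an algebra has exactly one tracial state we call it $\tau$. We use the same letter for its unnormalized extension to matrices and for the induced map on $K_0$.

\subsection{Matrix equivalence}\label{sec:smith}

By the Smith normal form, two matrices $M,M'\in M_2(\Z)$ satisfy $PMQ=M'$ for some $P,Q\in GL_2(\Z)$ exactly when their cokernels are isomorphic. Thus condition (2) in Theorems \ref{thm:iso} and \ref{thm:morita} says that $G_A\cong G_B$.

\subsection{Irrational rotation algebras and the action of $SL_2(\Z)$}\label{sec:rot}

For $k,\ell\in\Z^2$ put $\sigma(k,\ell)=k_2\ell_1-k_1\ell_2$ and $u_\ell=e^{\pi i\theta\ell_1\ell_2}U_1^{\ell_1}U_2^{\ell_2}$. Then $\cA_\theta$ is universal for unitaries $u_\ell$ with
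\begin{equation}\label{eq:prod}
u_ku_\ell=e^{\pi i\theta\sigma(k,\ell)}u_{k+\ell}.
\end{equation}
In particular
\begin{equation}\label{eq:comm}
u_ku_\ell=e^{2\pi i\theta\sigma(k,\ell)}u_\ell u_k .
\end{equation}
The action takes the form $\alpha_A(u_\ell)=u_{A\ell}$. We need the following classical facts.
\begin{itemize}
\item $\cA_\theta$ is simple and nuclear, satisfies the UCT, and has a unique tracial state, with $\tau(u_\ell)=0$ for $\ell\ne0$.
\item The maps $\tau\colon K_0(\cA_\theta)\to\Gamma_\theta$ and $\Z^2\to K_1(\cA_\theta)$, $\ell\mapsto[u_\ell]$, are isomorphisms. Every number in $\Gamma_\theta\cap[0,1]$ is the trace of a projection in $\cA_\theta$ \cite{PV,PV80,Rie}.
\item $\cA_\theta$ is approximately divisible \cite{BKR}, and hence $\cZ$-stable \cite{TW08}. The latter means $\cA_\theta\cong\cA_\theta\otimes\cZ$, where $\cZ$ is the Jiang--Su algebra.
\end{itemize}

\subsection{$\cZ$-stability and classification}

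We quote three general results. The first is strict comparison, in the case where the smaller element is a projection.

\begin{thm}[{\cite[Corollary 4.6]{Ror}}]\label{thm:comp}
Let $\cD$ be unital, simple, nuclear and $\cZ$-stable, with a unique tracial state. If $p\in M_n(\cD)$ is a projection and $b\in M_n(\cD)$ is positive with $\tau(p)<\lim_{j}\tau(b^{1/j})$, then $p$ is Murray--von Neumann equivalent to a projection in $\overline{bM_n(\cD)b}$.
\end{thm}

The second is the usual test for $\cZ$-stability. It comes from the presentation of dimension drop algebras in \cite{RW}. A completely positive contractive (c.p.c.) map has \emph{order zero} if it preserves orthogonality. Such maps on $M_n$ lift along surjections to maps of the same kind \cite[Remark 1.3]{Win}.

\begin{thm}[{\cite[Proposition 1.14]{Win}}]\label{thm:test}
Let $\cD$ be unital and separable. Suppose that for all $n\in\N$, all finite $\cF\subseteq\cD$ and all $\delta,\zeta\in(0,1)$ there are a c.p.c.\ order zero map $\varphi\colon M_n\to\cD$ and an element $s\in\cD$ such that
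\begin{enumerate}
\item[(a)] $\|s^*s-(1-\varphi(1))\|<\delta$;
\item[(b)] $ss^*$ lies in the hereditary subalgebra generated by $(\varphi(e_{11})-\zeta)_+$;
\item[(c)] $\|[\varphi(x),a]\|\le\delta\|x\|$ and $\|[s,a]\|<\delta$ for $x\in M_n$ and $a\in\cF$.
\end{enumerate}
Then $\cD$ is $\cZ$-stable.
\end{thm}

Let $\mathfrak M$ be the class of unital, separable, simple, nuclear, $\cZ$-stable $C^*$-algebras that satisfy the UCT and have a unique tracial state. It is closed under passing to nonzero corners of matrix algebras (for $\cZ$-stability see \cite[Section 3]{TW07}).

\begin{thm}[\cite{GLN,EGLN,TWW,CETWW}]\label{thm:class}
Two algebras $\cD,\cE\in\mathfrak M$ are isomorphic if and only if $K_1(\cD)\cong K_1(\cE)$ and some group isomorphism $K_0(\cD)\to K_0(\cE)$ preserves $\tau$ and the class of the unit.
\end{thm}

The order on $K_0$ does not appear because, by Theorem \ref{thm:comp}, a nonzero class is positive exactly when its trace is strictly positive.

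\section{Simplicity and $\cZ$-stability of $\cA_\theta\rtimes_A\Z$}

From now on $A$ has infinite order. We write $\alpha=\alpha_A$ and $\cC=\cA_\theta\rtimes_A\Z$, and we let $w\in\cC$ be the unitary with $waw^*=\alpha(a)$ for $a\in\cA_\theta$. Composing the trace of $\cA_\theta$ with the canonical conditional expectation gives a faithful tracial state $\tau$ on $\cC$. It vanishes on $u_\ell w^j$ unless $\ell=0$ and $j=0$.

The first proof is of a type familiar from twisted group algebras; compare \cite{CM,BO}.

\begin{prop}\label{prop:simple}
The algebra $\cC$ is simple, and $\tau$ is its only tracial state.
\end{prop}

\begin{proof}
Let $\rho$ be a state invariant under every $\Ad u_k$. We claim that $\rho=\tau$. Since $\theta$ is irrational, \eqref{eq:comm} gives $\rho(u_\ell)=0$ for $\ell\neq0$. So the $u_\ell$ are orthonormal for the form $\rho(y^*x)$, and Bessel's inequality gives
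$$
\sum_{\ell\in\Z^2}|\rho(u_\ell w^j)|^2\le1 .
$$
On the other hand $u_k(u_\ell w^j)u_k^*\in\T\,u_{\ell+k-A^jk}w^j$, so the summand is constant on cosets of $(I-A^j)\Z^2$. These cosets are infinite when $j\ne0$. Hence $\rho(u_\ell w^j)=0$ for $j\neq0$, which proves the claim.

In particular the trace is unique. The automorphisms $\Ad u_k$ commute, so by the Markov--Kakutani theorem every proper closed ideal is annihilated by an invariant state, that is, by $\tau$. As $\tau$ is faithful, the ideal is zero.
\end{proof}

Let $\cB=\cA_\theta\otimes\cA_{-\theta}$ and $\beta=\alpha_A\otimes\alpha_A$, and write $\bar u_\ell$ for the monomials of $\cA_{-\theta}$. By Section \ref{sec:rot}, $\cB$ satisfies the hypotheses of Theorem \ref{thm:comp}. For a $C^*$-algebra $\cD$ put $\cD_\infty=\ell^\infty(\N,\cD)/c_0(\N,\cD)$. We regard $\cD$ as the constant sequences and let automorphisms act termwise.

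\begin{lem}\label{lem:embed}
There is a unital $*$-homomorphism $\iota\colon\cB\to(\cA_\theta)_\infty\cap\cA_\theta'$ such that $\alpha\circ\iota=\iota\circ\beta$.
\end{lem}

\begin{proof}
Every nontrivial integer combination of $q\theta$ and $q^2\theta/2$ is a polynomial in $q$ with irrational leading coefficient. By Weyl's equidistribution theorem \cite{Weyl}, the points $(e^{2\pi iq\theta},e^{\pi iq^2\theta})$, $q\geq1$, are therefore dense in $\T^2$. For each $\nu\geq1$ choose positive integers, first $q_\nu$ and then $r_\nu$, with
\begin{align*}
|e^{2\pi iq_\nu\theta}-1|&<1/\nu, & |e^{\pi iq_\nu^2\theta}-e^{\pi i\theta}|&<1/\nu,\\
|e^{2\pi ir_\nu\theta}-1|&<1/(\nu q_\nu), & |e^{\pi ir_\nu^2\theta}-e^{-\pi i\theta}|&<1/\nu .
\end{align*}
Then also $|e^{2\pi iq_\nu r_\nu\theta}-1|<1/\nu$. Define unitaries in $(\cA_\theta)_\infty$ by
$$
X_\ell=(u_{q_\nu\ell})_\nu,\qquad Y_\ell=(u_{r_\nu\ell})_\nu .
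$$
Since $\sigma$ is bilinear and integer valued, the $X_\ell$ satisfy \eqref{eq:prod} for $\theta$, and the $Y_\ell$ satisfy it for $-\theta$. By \eqref{eq:comm}, the three families $(X_\ell)$, $(Y_\ell)$ and $(u_\ell)$ commute with one another. So $\iota(u_k\otimes\bar u_\ell)=X_kY_\ell$ defines a unital $*$-homomorphism into the commutant of $\cA_\theta$. It is equivariant because $\alpha(u_{q\ell})=u_{qA\ell}$.
\end{proof}

The next two lemmas take place entirely in $\cB$.

\begin{lem}\label{lem:tower}
For all $n,N\ge1$ there is a $*$-homomorphism $\psi\colon M_n\to\cB$ such that $\tau(\psi(1))>1/(N+1)$ and the projections $\beta^j(\psi(1))$, $1\le j\le N$, are mutually orthogonal.
\end{lem}

\begin{proof}
The unitaries $z_\ell=u_\ell\otimes\bar u_\ell$ satisfy $z_kz_\ell=z_{k+\ell}$, and $\tau(z_\ell)=0$ for $\ell\ne0$. They therefore generate a copy of $C(\T^2)$ on which $\tau$ is Haar measure $\mu$. Since $\beta(z_\ell)=z_{A\ell}$, on this copy we have $\beta(f)=f\circ T$, where $T$ is the automorphism of $\T^2$ given by the transpose of $A$.

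For $j\ne0$ the fixed points of $T^j$ form a proper closed subgroup, which is a null set. So the Rokhlin lemma \cite{Hal} applies: there is a Borel set $E$ with $\mu(E)>1/(N+1)$ and $T^{-1}E,\dots,T^{-N}E$ disjoint. By regularity we may take $E$ compact, and then, after enlarging it slightly, open. Choose $f\ge0$ in $C(\T^2)$ with $\{f>0\}=E$. Then $\beta(f),\dots,\beta^N(f)$ are mutually orthogonal and $\lim_j\tau(f^{1/j})=\mu(E)$.

As $\Gamma_\theta$ is dense in $\R$, there is a projection $r\in\cA_\theta\otimes1$ with
$$
1/(N+1)<n\,\tau(r)<\mu(E).
$$
By Theorem \ref{thm:comp}, $1_n\otimes r\in M_n(\cB)$ is equivalent to a projection $p\in\overline{f\cB f}$. Take for $\psi$ a unital embedding of $M_n$ into $p\cB p\cong M_n(r\cB r)$.
\end{proof}

\begin{lem}\label{lem:drop}
For all $n,m\geq1$ there are a c.p.c.\ order zero map $\varphi\colon M_n\to\cB$ and a contraction $s\in\cB$ with $\varphi(e_{11})s=s$ and
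$$
\|s^*s-(1-\varphi(1))\|\le\frac1m,\qquad
\|\beta\circ\varphi-\varphi\|\le\frac1{m^2},\qquad
\|\beta(s)-s\|\le\frac2{\sqrt m}.
$$
\end{lem}

\begin{proof}
Put $L=m^2$, $K=n(2L+1)$ and $N=2L+Km$. Take $\psi$ from Lemma \ref{lem:tower}, and write $\psi_j=\beta^j\circ\psi$ and $t=\tau(\psi(1))$. Define
$$
g_j=\min\Big\{1,\frac jL,\frac{N-j}L\Big\}\quad(0\le j\le N),\qquad\qquad \varphi=\sum_{j=1}^{N}g_j\psi_j .
$$
The maps $\psi_1,\dots,\psi_N$ have orthogonal ranges, so $\varphi$ is c.p.c.\ of order zero. Since $g_0=g_N=0$, we have $\beta\circ\varphi-\varphi=\sum_{j=1}^N(g_{j-1}-g_j)\psi_j$, and this map has norm at most $1/L$.

Note that $g_j=1$ for $L\le j<N-L$. Consider the projections
$$
p=1-\sum_{j=L}^{N-L-1}\psi_j(1),\qquad q=\sum_{k=0}^{K-1}\psi_{L+km}(e_{11}).
$$
The positive contraction $h=1-\varphi(1)$ lies in $p\cB p$. From $1<(N+1)t$ we get
$$
\tau(p)=1-(N-2L)t<(2L+1)t=Kt/n=\tau(q).
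$$
Theorem \ref{thm:comp} gives $v\in\cB$ with $v^*v=p$ and $vv^*\le q$. Then $y=vh^{1/2}$ satisfies $y^*y=h$ and $qy=y$. Put
$$
s=\frac1{\sqrt m}\sum_{j=0}^{m-1}\beta^j(y).
$$
The projections $q,\beta(q),\dots,\beta^{m-1}(q)$ are mutually orthogonal. Their sum is $\sum_{j=L}^{N-L-1}\psi_j(e_{11})$, on which $\varphi(e_{11})$ acts as a unit. Hence
$$
\varphi(e_{11})s=s\qquad\text{and}\qquad s^*s=\frac1m\sum_{j=0}^{m-1}\beta^j(h).
$$
So $s$ is a contraction, and $\|\beta^j(h)-h\|\le j/L$ gives $\|s^*s-h\|\le m/L=1/m$. Finally, $\beta(s)-s=(\beta^m(y)-y)/\sqrt m$.
\end{proof}

\begin{thm}\label{thm:structure}
The crossed product $\cC$ belongs to $\mathfrak M$.
\end{thm}

\begin{proof}
Crossed products by $\Z$ preserve separability, nuclearity and the UCT \cite{RS}. By Proposition \ref{prop:simple}, only $\cZ$-stability remains. Let $n,\cF,\delta,\zeta$ be as in Theorem \ref{thm:test}. For $b\in\cB$, $a\in\cA_\theta$ and $j\in\Z$, Lemma \ref{lem:embed} gives, in $\cC_\infty$,
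$$
\|[\iota(b),aw^j]\|=\|a\,\iota(b-\beta^j(b))\,w^j\|\le|j|\,\|a\|\,\|\beta(b)-b\| .
$$
The elements $aw^j$ span a dense subspace of $\cC$. So if $\varphi$ and $s$ come from Lemma \ref{lem:drop} with $m$ large, then $\iota\circ\varphi$ and $\iota(s)$ satisfy (a) and (c) in $\cC_\infty$, with $\delta/2$ in place of $\delta$.

Lift $\iota\circ\varphi$ to a sequence of c.p.c.\ order zero maps $\varphi_\nu\colon M_n\to\cC$, and lift $\iota(s)$ to a sequence $(s_\nu)$. Because $\varphi(e_{11})s=s$, the elements
$$
s_\nu'=(1-\zeta)^{-1}(\varphi_\nu(e_{11})-\zeta)_+\,s_\nu
$$
also lift $\iota(s)$. The pair $(\varphi_\nu,s_\nu')$ satisfies (b) for all $\nu$, and it satisfies (a) and (c) for large $\nu$.
\end{proof}

\section{The $K$-theory and isomorphism classes of $\cA_\theta\rtimes_A\Z$}

\begin{prop}\label{prop:K}
Let $r$ be the rank of the abelian group $G_A$. Then
$$
K_0(\cC)\cong\Z^{2+r},\qquad K_1(\cC)\cong\Z^2\oplus G_A,\qquad \tau(K_0(\cC))=\Gamma_\theta .
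$$
\end{prop}

\begin{proof}
The automorphism $\alpha$ preserves the trace, so it acts trivially on $K_0(\cA_\theta)$. On $K_1(\cA_\theta)=\Z^2$ it acts as $A$. The Pimsner--Voiculescu sequence \cite{PV} thus consists of
\begin{gather*}
0\longrightarrow K_0(\cA_\theta)\longrightarrow K_0(\cC)\stackrel{\partial}{\longrightarrow}\ker(I-A^{-1})\longrightarrow0,\\
0\longrightarrow G_A\longrightarrow K_1(\cC)\longrightarrow K_0(\cA_\theta)\longrightarrow0 .
\end{gather*}
The quotients are free, of ranks $r$ and $2$. This gives the two groups.

For the range of the trace, it suffices to show that each $\ell\in\ker(I-A^{-1})$ has a preimage under $\partial$ with integer trace. Let $z$ be the standard generator of $C(\T)$. Since $\alpha$ fixes $u_\ell$, the map $z\mapsto u_\ell$ induces a unital $*$-homomorphism
$$
\pi\colon C(\T^2)=C(\T)\rtimes_{\id}\Z\longrightarrow\cC .
$$
The boundary map for the trivial action is onto, so some $x\in K_0(C(\T^2))$ has boundary $[z]$. By naturality $\partial(\pi_*x)=[u_\ell]$. The state $\tau\circ\pi$ is a probability measure on the connected space $\T^2$. Hence $\tau(\pi_*x)$ is the rank of the virtual bundle $x$, which is an integer.
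\end{proof}

\begin{rem}
Since $\det(I-A^{-1})=2-\tr(A)$, we have $r=1$ if $\tr(A)=2$ and $r=0$ otherwise. When $r=1$, let $\ell$ generate the kernel and add a multiple of $[1]$ to $x$ so that it has rank one. Then $\pi_*x$ completes a basis of $K_0(\cA_\theta)$ to a basis of $K_0(\cC)$, and it has trace $1$. This recovers the invariant described in \cite[Theorem 1.3]{BCHL}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
Put $\cD=\cA_{\theta'}\rtimes_B\Z$ and $\cE=pM_n(\cC)p$. Both lie in $\mathfrak M$ by Theorem \ref{thm:structure}. As $\cC$ is simple, $p$ is full, and the inclusion identifies $K_*(\cE)$ with $K_*(\cC)$. The tracial state of $\cE$ is the restriction of $t^{-1}\tau$, so its range on $K_0(\cE)$ is $t^{-1}\Gamma_\theta$.

If $\cD\cong\cE$, then Proposition \ref{prop:K} gives $\Gamma_{\theta'}=t^{-1}\Gamma_\theta$ and $\Z^2\oplus G_B\cong\Z^2\oplus G_A$. The groups are finitely generated, so $G_A\cong G_B$.

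Conversely, suppose $\Gamma_\theta=t\Gamma_{\theta'}$ and $G_A\cong G_B$. Then $K_1(\cD)\cong K_1(\cE)$. The groups $K_0(\cD)$ and $K_0(\cE)$ are free of the same rank, and the tracial states map both onto $\Gamma_{\theta'}$, which has basis $1,\theta'$. So each group has a basis made of the class of the unit, one class of trace $\theta'$, and a basis of the kernel of the trace. Matching these bases gives the isomorphism required in Theorem \ref{thm:class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Take $n=1$ and $p=1$ in Theorem \ref{thm:corner}, and use Section \ref{sec:smith}. The equality $\Gamma_\theta=\Gamma_{\theta'}$ says that $\theta$ and $\theta'$ generate the same infinite cyclic subgroup of $\R/\Z$, that is, $\theta\equiv\pm\theta'\pmod\Z$.
\end{proof}

\section{Morita equivalence classes of $\cA_\theta\rtimes_A\Z$}

Two unital $C^*$-algebras are Morita equivalent exactly when the second is isomorphic to a full corner of a matrix algebra over the first \cite[Section 2]{Rie}.

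\begin{proof}[Proof of Theorem \ref{thm:morita}]
Suppose the crossed products are Morita equivalent. Theorem \ref{thm:corner} gives $G_A\cong G_B$ and $\Gamma_\theta=t\Gamma_{\theta'}$ for some $t>0$. Then $t\theta',t$ is a basis of $\Gamma_\theta$, so
$$
t\theta'=a\theta+b,\qquad t=c\theta+d
$$
for some $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(\Z)$. Thus $\theta'=(a\theta+b)/(c\theta+d)$.

Conversely, suppose $\theta'$ has this form and $G_A\cong G_B$. Put $t=|c\theta+d|$. Then
$$
t\Gamma_{\theta'}=(c\theta+d)\Z+(a\theta+b)\Z=\Gamma_\theta .
$$
Being a positive element of $\Gamma_\theta$, the number $t$ is the trace of a projection $p$ in some $M_n(\cA_\theta)\subseteq M_n(\cC)$. By Theorem \ref{thm:corner}, $\cA_{\theta'}\rtimes_B\Z$ is isomorphic to the full corner $pM_n(\cC)p$.
\end{proof}

\end{document}
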